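# Nash equilibrium seeking on networks beyond monotonicity, up to the limit of tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient-based Nash equilibrium seeking usually relies on monotonicity, a sign condition on the smallest eigenvalue of the symmetrized Jacobian of the pseudo-gradient. We show that it suffices for the *sum of the two smallest* eigenvalues to be positive. Such games may have many isolated equilibria and no potential. Nevertheless, their pseudo-gradient is a gradient up to a bounded invertible factor, which restores passivity. Consequently, the distributed averaging integral algorithm converges to the Nash set on every connected graph, with bounded gains, and gradient play has a polynomial, dimension-free complexity. The condition is sharp: once a scale-invariant eigenvalue condition allows this sum to be negative, every algorithm needs exponentially many gradient evaluations in the number of players.

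## 1 Introduction

Continuous-time Nash equilibrium seeking algorithms can be analyzed, and interconnected with other systems, by means of passivity. On a network, each player estimates the decisions it cannot observe, and passivity allows one to couple the estimates through a consensus controller. The usual source of passivity is monotonicity of the pseudo-gradient. This is a severe restriction. It makes the set of equilibria convex, and so excludes any game with two isolated outcomes, as in coordination or technology adoption. How far can monotonicity be relaxed before the known algorithms fail, and could other algorithms go further? For conditions on the eigenvalues of the symmetrized Jacobian, we show that one threshold answers both questions.

*Related literature:* Gradient play under monotonicity goes back to Rosen [1]. Gadjov and Pavel [2] treated partial information by passivity, under a strong coupling condition on the graph. De Persis and Grammatico [3] removed that condition with a distributed averaging integral controller, which was extended to coupling constraints in [4]. The assumptions used in this literature are compared in [5], and rates for merely monotone games are given in [6].

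Apart from potential games, the main relaxations of monotonicity are hypomonotonicity with a Lipschitz inverse [7], and the Minty and weak Minty conditions [8, 9, 10]. Example 1 below satisfies our condition and none of these. For arbitrary finite games, dynamics that converge and are cheap to evaluate were asked for in [11] and constructed in [12], but finding equilibria of general games takes exponentially many queries [13, 14, 15].

Our condition is classical in differential equations [16], where it is now called 2-contraction [19]. Smith [17] and Li and Muldowney [18] proved that it makes the bounded solutions of a smooth autonomous system converge to equilibria. Their proofs use Pugh's closing lemma. They give no storage function or rate, and do not cover projected dynamics or inputs.

*Paper contribution:* Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of the symmetrized Jacobian of the pseudo-gradient $F$.

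- If $\nu_1+\nu_2$ is uniformly positive, then $\nabla V=(I+S)F$ for some function $V$ and some bounded skew-symmetric matrix $S(x)$ (Theorem 1).
- The controller of [3], unchanged, then converges to the Nash set with bounded gains, both without constraints (§3) and with local constraints (§4). Sampled gradient play reaches accuracy $\varepsilon$ in $O(\varepsilon^{-2})$ steps, with no explicit dependence on the dimension.
- For every $\delta>0$, games with $\nu_1+(1+\delta)\nu_2\ge1$ require exponentially many evaluations of $F$. This yields a polynomial–exponential dichotomy for eigenvalue conditions, with boundary $\nu_1+\nu_2=0$ (§5).

To our knowledge, these results are new even under full information.

*Basic notation:* $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, $\mathbf 1$ is the vector of ones, $\otimes$ is the Kronecker product, and $DF$ is the Jacobian of $F$. The area of the parallelogram spanned by $a$ and $b$ is $|a\wedge b|$.

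*Operator-theoretic definitions:* For a closed convex set $C$, we write $\mathrm{proj}_C$ for the projection and $\mathrm N_C$ for the normal cone. Both $\mathrm{proj}_C$ and $\mathrm{id}-\mathrm{proj}_C$ are nonexpansive, and $\mathrm N_C$ is monotone. Projected dynamics are written as $\dot x=f(t,x)-n$ with $n\in \mathrm N_C(x)$. Their solutions are absolutely continuous and satisfy $\|\dot x\|,\|n\|\le\|f\|$ almost everywhere. If $f$ is continuous and locally Lipschitz in $x$, there is a unique maximal solution from each point of $C$, and it is global if it is bounded [20, Ch. III].

## 2 Mathematical background

### 2.1 Nash equilibrium problem

There are $N\ge2$ players. Player $i$ chooses $x_i\in\Omega_i\subseteq\mathbb R^{n_i}$ to minimize $J_i(x_i,x_{-i})$. Let $M=\sum_i n_i$, $\Omega=\prod_i\Omega_i$, $F_i=\nabla_{x_i}J_i$ and $F=\mathrm{col}(F_1,\dots,F_N)$. A Nash equilibrium is a point of $\Omega$ at which no player can lower its cost unilaterally.

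**Assumption 1 (Convexity and smoothness).** Each $J_i$ is convex in $x_i$, and $F$ is $\mathcal C^1$ and $\ell$-Lipschitz on $\mathbb R^M$. Moreover, one of the following holds:

(i) $\Omega=\mathbb R^M$, and $x^\top F(x)/\|x\|\to\infty$ as $\|x\|\to\infty$;

(ii) each $\Omega_i$ is nonempty, convex and compact. In this case, $D$ is the diameter of $\Omega$ and $\bar F=\max_\Omega\|F\|$. □

We measure accuracy by the residual
$$\mathrm{res}(x)=\ell\,\big\|x-\mathrm{proj}_\Omega\big(x-F(x)/\ell\big)\big\|.$$
It is $3\ell$-Lipschitz and vanishes exactly at the Nash equilibria [21, §1.4–1.5]. For $x\in\Omega$, the right-hand side is nondecreasing in the parameter $\ell$. Since $x=\mathrm{proj}_\Omega(x+n/\ell)$ for $n\in\mathrm N_\Omega(x)$, we also have
$$\mathrm{res}(x)\le\|g\|\qquad\text{for all } g\in F(x)+\mathrm N_\Omega(x).\tag{1}$$

### 2.2 Partial information: distributed averaging integral control

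**Assumption 2.** The communication graph is undirected and connected. □

Let $a_{ij}$ be the weights of the graph, $L$ its Laplacian, and $\lambda_2(L)>0$ its algebraic connectivity. Player $i$ holds an estimate $\boldsymbol x^i\in\mathbb R^M$ of all decisions, whose $i$th block is its own decision. Define
$$\boldsymbol x=\mathrm{col}(\boldsymbol x^1,\dots,\boldsymbol x^N),\qquad \boldsymbol F(\boldsymbol x)=\mathrm{col}\big(F_1(\boldsymbol x^1),\dots,F_N(\boldsymbol x^N)\big),$$
and let $\mathcal R$ be the matrix that extracts the actual decisions from $\boldsymbol x$. Then $\|\mathcal R\|=1$, $\mathcal R(\mathbf 1\otimes z)=z$, $\boldsymbol F(\mathbf 1\otimes z)=F(z)$, and $\boldsymbol F$ is $\ell$-Lipschitz.

The algorithm of [3], whose adaptation law originates in [22], is
$$
\begin{aligned}
\dot{\boldsymbol x}&=-\mathcal R^\top\big(\boldsymbol F(\boldsymbol x)+n\big)-(LKL\otimes I_M)\,\boldsymbol x, & n&\in \mathrm N_\Omega(\mathcal R\boldsymbol x),\\
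\dot k_i&=\gamma_i\|\boldsymbol\rho^i\|^2, & \boldsymbol\rho^i&=\textstyle\sum_j a_{ij}(\boldsymbol x^j-\boldsymbol x^i),
\end{aligned}\tag{2}
$$
where $K=\mathrm{diag}(k_1,\dots,k_N)$ and the constants $\gamma_i>0$ are arbitrary. Player $i$ uses only $F_i$, $\Omega_i$ and signals from its neighbors. The convergence proofs in [3] use strong monotonicity of $F$.

### 2.3 Area monotonicity

Let $\nu_1(x)\le\dots\le\nu_M(x)$ be the eigenvalues of $\frac12\big(DF(x)+DF(x)^\top\big)$. Strong monotonicity means $\nu_1\ge\mu>0$, so that gradient play shrinks lengths. We only ask that it shrink areas.

**Assumption 3 (Strongly area-monotone pseudo-gradient).** There is $\mu>0$ such that $\nu_1(x)+\nu_2(x)\ge2\mu$ for all $x\in\Omega$. □

We set $\kappa=1+2\ell/\mu$. If only $\nu_1+\nu_2\ge0$ on $\Omega$, we call $F$ *area-monotone*.

**Example 1.** Consider scalar players with costs $c_i(x_i)-x_i\sum_{j\ne i}w_{ij}x_j$, where $c_i''\ge1$. The standard test for strong monotonicity asks that the largest eigenvalue of the symmetrized interaction matrix be below $1$. Assumption 3 holds as soon as the *average of the two largest* is below $1$.

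For instance, let $N\ge3$, $\Omega=[-1,1]^N$ and
$$F(x)=\big(I-\tfrac\beta N\mathbf 1\mathbf 1^\top+Z\big)x,\qquad 1<\beta<2,$$
where $Z\neq0$ is skew-symmetric and $Z\mathbf 1=0$. Then $\nu_1+\nu_2=2-\beta>0$. The game has no exact potential, and $0$, $\mathbf 1$ and $-\mathbf 1$ are equilibria.

Given any $x^*$, take $x=t\mathbf 1$ with $0<|t|<1$ and $t\,\mathbf 1^\top x^*\le0$. Then
$$F(x)^\top(x-x^*)\le-\|F(x)\|^2/(\beta-1)<0.$$
So the Minty condition fails. Since $1/(\beta-1)>1\ge1/\ell$, the weak Minty condition also fails throughout the range covered by [9, 10]. □

## 3 Distributed averaging integral seeking without monotonicity

Under Assumption 3, the distance to an equilibrium is no longer a storage function. The next theorem supplies another one. We state it for a general vector field, so that we can later apply it to penalized games.

**Theorem 1 (Hidden potential).** Let $U\subseteq\mathbb R^M$ be open and convex, and let $G:U\to\mathbb R^M$ be $\mathcal C^1$. Suppose that the solutions of $\dot x=-G(x)$ exist and remain in $U$ for all $t\ge0$. Suppose also that, on $U$, $\|DG-DG^\top\|\le2\ell$ and the two smallest eigenvalues of $\frac12(DG+DG^\top)$ sum to at least $2\mu>0$. Then there exist $V\in\mathcal C^1(U)$ and a continuous skew-symmetric matrix function $S$ such that
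$$\nabla V(x)=\big(I+S(x)\big)G(x),\qquad\|S(x)\|\le\ell/\mu,\qquad x\in U.\qquad\square$$

*Proof.* See Appendix A. ∎

Since $G^\top SG=0$, the solutions of $\dot x=-G(x)+v$ satisfy
$$\dot V=-\|G\|^2+\nabla V^\top v\le-\tfrac12\|G\|^2+\tfrac12\|I+S\|^2\|v\|^2.\tag{3}$$
Thus gradient play is passive from $v$ to $\nabla V$. The function $V$ serves only in the analysis and is never computed by the players.

**Lemma 1.** Let Assumptions 1(i) and 3 hold. There is a radially unbounded $V\ge0$ such that the solutions of $\dot x=-F(x)+v$ satisfy
$$2V(x(T))+\int_0^T\|F(x)\|^2dt\le2V(x(0))+\kappa^2\int_0^T\|v\|^2dt.\qquad\square$$

*Proof.* Apply Theorem 1 with $G=F$ and $U=\mathbb R^M$, and integrate (3). It remains to bound $V$ from below. Choose $r$ such that $x^\top F(x)\ge\|x\|$ for $\|x\|\ge r$. With $v=0$, every solution reaches the ball of radius $r$. Until then $\|F\|\ge1$, so $\dot V=-\|F\|^2\le-\|\dot x\|$. Hence $V(x)\ge\min_{\|y\|\le r}V(y)+\|x\|-r$, and we can add a constant to make $V\ge 0$. ∎

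**Theorem 2 (Convergence to the Nash set).** Let Assumptions 1(i), 2 and 3 hold. From every initial condition, the solution of (2) is global and bounded, and the following hold.

(a) The gains $k_i$ converge, and $\boldsymbol x^i-\boldsymbol x^j\to0$ for all $i,j$.

(b) The estimates approach a connected set of Nash equilibria. If the equilibria are isolated, then $\boldsymbol x(t)\to\mathbf 1\otimes x^*$ for one equilibrium $x^*$.

(c) $\int_0^\infty\sum_i\mathrm{res}(\boldsymbol x^i(t))^2\,dt<\infty$. □

*Proof.* See Appendix B. ∎

## 4 Projected distributed averaging integral seeking

The factor $S$ in Theorem 1 is bounded in terms of the skew-symmetric part of the Jacobian only. A convex penalty does not change that part, however steep it is. We can therefore pass to hard constraints.

**Lemma 2.** Let Assumptions 1(ii) and 3 hold, and let $v$ be bounded and measurable. Every solution of
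$$\dot x=-g+v,\qquad g\in F(x)+\mathrm N_\Omega(x),$$
satisfies
$$\int_0^T\|g\|^2dt\le2\kappa\bar FD+\kappa^2\int_0^T\|v\|^2dt.\qquad\square\tag{4}$$

*Proof.* By compactness, there is $r>0$ such that $\nu_1+\nu_2\ge\mu$ on the convex set $U=\{x:\mathrm{dist}(x,\Omega)<r\}$. Let $p_j$ be the convolution of $\frac j2\mathrm{dist}(\cdot,\Omega)^2$ with a mollifier of radius $j^{-2}$. It is smooth and convex, and
$$\|\nabla p_j-j(\mathrm{id}-\mathrm{proj}_\Omega)\|\le1/j.$$
Put $G_j=F+\nabla p_j$ and $C=1+\sup_U\|F\|+\sup\|v\|$.

Along $\dot x=-G_j(x)$ and along $\dot x=-G_j(x)+v$, the distance $d$ from $\Omega$ satisfies $\dot d\le C-jd$ whenever $0<d<r$. For $j>C/r$, Theorem 1 therefore applies to $G_j$ on $U$, with $\mu/2$ in place of $\mu$. It gives $V_j$ and $S_j$ with $\|I+S_j\|\le\kappa$.

Let $x_j$ solve $\dot x_j=-G_j(x_j)+v$ with $x_j(0)=x(0)$. Then $\mathrm{dist}(x_j,\Omega)\le C/j$. We have $\|\nabla V_j\|\le\kappa(\bar F+1/j)$ on $\Omega$, and $\|\nabla V_j\|\le2\kappa C$ within distance $C/j$ of $\Omega$. Integrating (3) gives
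$$\int_0^T\|v-\dot x_j\|^2dt\le2\kappa\bar FD+\kappa^2\int_0^T\|v\|^2dt+O(1/j).\tag{5}$$

The vectors $n=g-F(x)\in\mathrm N_\Omega(x)$ and $n_j=j(x_j-\mathrm{proj}_\Omega x_j)\in\mathrm N_\Omega(\mathrm{proj}_\Omega x_j)$ have norm at most $C$. By monotonicity of the normal cone, $(x_j-x)^\top(n_j-n)\ge-2C^2/j$. Hence
$$\tfrac{d}{dt}\|x_j-x\|^2\le2\ell\|x_j-x\|^2+O(1/j),$$
and $x_j\to x$ uniformly on $[0,T]$. The derivatives $\dot x_j$ are uniformly bounded, so they converge weakly in $L^2$ to $\dot x$. Weak lower semicontinuity of the norm turns (5) into (4). ∎

**Theorem 3.** Let Assumptions 1(ii), 2 and 3 hold. The conclusions of Theorem 2 hold for every initial condition with $\mathcal R\boldsymbol x(0)\in\Omega$. The integral in (c) is bounded by a polynomial in $N$, $\ell$, $1/\mu$, $1/\lambda_2(L)$, $\max_i1/\gamma_i$, $\bar F$, $D$ and the norm of the initial state. □

*Proof.* See Appendix B. ∎

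To count evaluations of $F$, consider sampled gradient play with period $\alpha$:
$$\dot x\in-F(x(j\alpha))-\mathrm N_\Omega(x),\qquad j\alpha\le t<(j+1)\alpha.\tag{6}$$
If $\Omega$ is a box, this is the iteration $x^+=\mathrm{proj}_\Omega(x-\alpha F(x))$.

**Theorem 4 (Dimension-free complexity).** Let Assumptions 1(ii) and 3 hold, and let $\alpha=1/(4\kappa\ell)$. Every solution of (6) satisfies
$$\sum_{j=0}^\infty\mathrm{res}(x(j\alpha))^2\le50\,\kappa^2\ell\bar FD.$$
If $F$ is merely area-monotone and $\varepsilon\le\min\{\ell D,\bar F\}$, a point of $\Omega$ with $\mathrm{res}\le\varepsilon$ can be found with $O(\ell^3\bar FD^3/\varepsilon^4)$ evaluations of $F$. □

*Proof.* See Appendix C. ∎

## 5 The limit of tractability

We now show that no algorithm, distributed or centralized, can go further in terms of eigenvalues.

**Theorem 5 (Exponential lower bound).** For every $\delta\in(0,1]$, there are constants $\ell,\varepsilon,C>0$ with the following property. For every sufficiently large $N$ divisible by $3$, there is a family of games with $N$ scalar players and common strategy intervals of length at most $C$, such that:

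(a) each game satisfies Assumption 1(ii), and each $J_i$ is strongly convex in $x_i$;

(b) at every point of $\mathbb R^N$,
$$\nu_1+(1+\delta)\nu_2\ge1\qquad\text{and}\qquad\nu_1+\delta\nu_3\ge1;\tag{7}$$

(c) every randomized algorithm that evaluates $F$ and $DF$ at no more than $\exp(10^{-6}N)$ points fails on some game of the family, with probability at least $1/2$, to output $x\in\Omega$ with $\mathrm{res}(x)\le\varepsilon$. □

*Proof.* See Appendix D. ∎

In these games $\bar F$ and $D$ are $O(\sqrt N)$, so the bounds of Theorem 4 would be polynomial in $N$.

Call a set $\Sigma$ of nondecreasing real sequences, each of finite length at least two, an *eigenvalue condition* if it is closed under three operations: multiplying by a positive number, increasing entries while keeping them ordered, and repeating the last entry. A game satisfies $\Sigma$ if $(\nu_1(x),\dots,\nu_M(x))\in\Sigma$ for all $x\in\Omega$. Examples are $\nu_1\ge0$, $\nu_1+\theta\nu_2\ge0$ with $\theta\ge0$, and the $k$-contraction conditions of [19].

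**Corollary 1 (Dichotomy).** Let $\Sigma$ be an eigenvalue condition, and consider the games that satisfy $\Sigma$ and Assumption 1(ii).

(a) If $\nu_1+\nu_2\ge0$ for every sequence in $\Sigma$, then accuracy $\varepsilon$ is attained with $O(\ell^3\bar FD^3/\varepsilon^4)$ evaluations.

(b) Otherwise, exponentially many evaluations in $N$ are necessary, already for fixed $\ell$ and $\varepsilon$ and strategy intervals of fixed length. □

*Proof.* Part (a) is Theorem 4. In case (b), the closure properties give $0<b<a$ and $\Lambda\ge b$ such that $(-a,b,\Lambda,\dots,\Lambda)\in\Sigma$ for all large lengths. Choose $\delta\in(0,1]$ with $(1+\delta)b\le a$ and $\delta\Lambda\le a$.

Suppose that (7) holds. Then $\nu_2>0$, so $t=\min\{\nu_2/b,\nu_3/\Lambda\}$ is positive, and (7) gives $\nu_1\ge-ta$. The spectrum thus dominates $t(-a,b,\Lambda,\dots,\Lambda)$ and belongs to $\Sigma$. Now apply Theorem 5. ∎

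## 6 Discussion

### 6.1 On the number of equilibria

Strongly area-monotone games can have exponentially many equilibria while $\kappa$ is an absolute constant. By a volume argument, the ball of radius $6$ in $\mathbb R^m$, $m\ge2$, contains $3^m$ points $c_k$ at mutual distance at least $2$. With $r_k=\|x-c_k\|$, put
$$G(x)=x+\sum_k\frac{\max\{1-r_k^2,0\}^2}{4(r_k^2+10^{-4})}\,(x-c_k).$$
Each term is radial, with a magnitude $h(r)$ that satisfies $(rh)'\ge-r$. This gives $\nu_1+\nu_2\ge1$. On each sphere $r_k=10^{-2}$ the field points outward, so it has a zero inside. Formula (D.4) below turns $G$ into the pseudo-gradient of an unconstrained convex game with $3m$ players and at least $3^m$ equilibria.

### 6.2 On the scope of the results

When the equilibria are not isolated, we prove convergence to the Nash set, not to a single point. Isolation is generic. Indeed, the equilibria for the pseudo-gradient $F-q$ are the projections of the solutions $w$ of
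$$F(\mathrm{proj}_\Omega w)+w-\mathrm{proj}_\Omega w=q.$$
The left-hand side is Lipschitz and the solution set is bounded. By the area formula, this set is finite for almost every $q$.

Lemma 2 and Theorem 4 do not use the product structure of $\Omega$. Under full information, they therefore also cover variational equilibria with shared convex constraints.

Corollary 1 concerns eigenvalue conditions in the oracle model. It says nothing against classes with other structure, such as potential games. We do not claim that the exponents in Theorem 4 are optimal.

## 7 Conclusion

Contraction of areas is enough for passivity-based Nash equilibrium seeking. It provides a hidden potential, global convergence of distributed averaging integral control with bounded gains, and polynomial complexity. Among eigenvalue conditions, area monotonicity is the weakest under which polynomial complexity is possible. The optimal dependence on $\varepsilon$ and the distributed treatment of coupling constraints remain open.

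## Appendix A: Proof of Theorem 1

The contraction of areas in the first step is classical [16, 17, 18]. The identity (A.2) is Cartan's formula written in coordinates.

Let $\varphi_t$ be the flow of $-G$, and put $\Phi_t=D\varphi_t(x)$ and $A_t=DG(\varphi_t(x))$. Both $\Phi_t$ and $G(\varphi_t(x))$ solve $\dot Y=-A_tY$. Hence $G(\varphi_t(x))=\Phi_tG(x)$.

For linearly independent $a,b$, let $X_t=\Phi_t[a\ \ b]$, and let $P_t$ be the orthogonal projector onto its range. Then
$$\tfrac d{dt}\log\det(X_t^\top X_t)=-\mathrm{tr}\big(P_t(A_t+A_t^\top)\big)\le-4\mu,$$
so $|\Phi_ta\wedge\Phi_tb|\le e^{-2\mu t}|a\wedge b|$.

For a skew-symmetric matrix $Z$, the number $a^\top Zb$ is unchanged if we remove from $b$ its component along $a$. Thus $|a^\top Zb|\le\|Z\|\,|a\wedge b|$, and
$$\|\Phi_t^\top(A_t^\top-A_t)\Phi_t\|\le2\ell e^{-2\mu t}.\tag{A.1}$$
It follows that
$$S_T(x)=\int_0^T\Phi_t^\top(A_t^\top-A_t)\Phi_t\,dt$$
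converges uniformly, as $T\to\infty$, to a continuous skew-symmetric $S(x)$ with $\|S(x)\|\le\ell/\mu$.

Define $p_t(x)=\Phi_t^\top G(\varphi_t(x))$, so that $p_0=G$. Differentiating,
$$\partial_tp_t=-\Phi_t^\top(A_t^\top+A_t)\,G(\varphi_t(x)),\qquad\nabla\|G\circ\varphi_t\|^2=2\Phi_t^\top A_t^\top G(\varphi_t(x)).$$
The sum of these two expressions is $\Phi_t^\top(A_t^\top-A_t)\Phi_tG(x)$. Integration over $[0,T]$ gives
$$(I+S_T)G=p_T+\nabla\int_0^T\|G\circ\varphi_t\|^2dt.\tag{A.2}$$

Let $\Delta\subset U$ be a triangle. The circulation of the last term of (A.2) around $\partial\Delta$ is zero. The circulation of $p_T$ equals that of $G$ around $\varphi_T(\partial\Delta)$. By Stokes' theorem for the $\mathcal C^1$ map $\varphi_T$ and by (A.1), its absolute value is at most $2\ell e^{-2\mu T}\,\mathrm{area}(\Delta)$.

Letting $T\to\infty$, the continuous field $(I+S)G$ has zero circulation around every triangle of the convex set $U$. It is therefore the gradient of a $\mathcal C^1$ function. ∎

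## Appendix B: Proof of Theorems 2 and 3

We use the Lyapunov function of [3], with the equilibrium replaced by a moving reference that exists only in the analysis.

Let $\bar x=\frac1N\sum_i\boldsymbol x^i$ and $c=3\ell N$. On the interval of existence of the solution, define $z(t)\in\Omega$ by $z(0)=\mathcal R\boldsymbol x(0)$ and
$$N\dot z=-g+c\,(\bar x-z),\qquad g=F(z)+\tilde n,\qquad\tilde n\in\mathrm N_\Omega(z).$$
Put
$$d=\bar x-z,\qquad\boldsymbol e=\boldsymbol x-\mathbf 1\otimes\bar x,\qquad\boldsymbol\Delta=\boldsymbol x-\mathbf 1\otimes z.$$
Then $\|\boldsymbol\Delta\|^2=\|\boldsymbol e\|^2+N\|d\|^2$ and $\mathcal R\boldsymbol\Delta=\mathcal R\boldsymbol e+d$. In the time variable $t/N$, Lemma 1 or Lemma 2 gives
$$\int_0^T\|g\|^2dt\le NB+\kappa^2c^2\int_0^T\|d\|^2dt,\tag{B.1}$$
where $B=2V(z(0))$ in case (i) and $B=2\kappa\bar FD$ in case (ii).

From (2), for almost every $t$,
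$$\tfrac12\tfrac d{dt}\|\boldsymbol\Delta\|^2=-(\mathcal R\boldsymbol\Delta)^\top(\boldsymbol F(\boldsymbol x)+n)-\sum_ik_i\|\boldsymbol\rho^i\|^2+d^\top g-c\|d\|^2.$$
Write
$$\boldsymbol F(\boldsymbol x)+n=g+\big(\boldsymbol F(\boldsymbol x)-F(z)\big)+(n-\tilde n).$$
The middle term has norm at most $\ell\|\boldsymbol\Delta\|$. Moreover, $(\mathcal R\boldsymbol x-z)^\top(n-\tilde n)\ge0$. Hence
$$\tfrac12\tfrac d{dt}\|\boldsymbol\Delta\|^2\le\|\boldsymbol e\|\|g\|+\ell\|\boldsymbol\Delta\|^2-c\|d\|^2-\sum_ik_i\|\boldsymbol\rho^i\|^2.$$

Now set
$$a=\frac1{9\ell N\kappa^2},\qquad k^*=\frac{2\ell+1/(4a)}{\lambda_2(L)^2},\qquad W=\tfrac12\|\boldsymbol\Delta\|^2+\sum_i\frac{(k_i-k^*)^2}{2\gamma_i}.$$
We have $\sum_i\|\boldsymbol\rho^i\|^2\ge\lambda_2(L)^2\|\boldsymbol e\|^2$ and $\|\boldsymbol e\|\|g\|\le a\|g\|^2+\|\boldsymbol e\|^2/(4a)$. Therefore
$$\dot W\le a\|g\|^2-\ell\|\boldsymbol e\|^2-2\ell N\|d\|^2.$$
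Integrating, and using (B.1) with $a\kappa^2c^2=\ell N$, we obtain
$$W(T)+\ell\int_0^T\|\boldsymbol\Delta\|^2dt\le W(0)+aNB.\tag{B.2}$$

Thus $\boldsymbol\Delta$ and the gains are bounded, and $\boldsymbol\Delta$ is square integrable. By (B.1), so is $g$. The reference $z$ is bounded, by Lemma 1 in case (i) and by compactness in case (ii). The solution is therefore bounded and global, and the nondecreasing gains converge.

The derivatives $\dot{\boldsymbol x}$ and $\dot z$ are bounded. Hence $\|\boldsymbol\Delta\|$ and $\mathrm{res}(z)$ are Lipschitz in time. Both are square integrable, the second by (1), so both tend to zero. The limit set of $z$ is compact and connected, and consists of Nash equilibria. This proves (a) and (b).

Finally,
$$\sum_i\mathrm{res}(\boldsymbol x^i)^2\le2N\|g\|^2+18\ell^2\|\boldsymbol\Delta\|^2.$$
Together with (B.1), (B.2) and $1/\ell\le1/\mu$, this gives (c) and the polynomial bound. ∎

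## Appendix C: Proof of Theorem 4

Write $x_j=x(j\alpha)$ and $I_j=[j\alpha,(j+1)\alpha)$. System (6) has the form of Lemma 2 with $v(t)=F(x(t))-F(x_j)$ on $I_j$. By the Cauchy–Schwarz inequality,
$$\|x-x_j\|_{L^2(I_j)}\le\alpha\|\dot x\|_{L^2(I_j)}.$$
Let $\|\cdot\|_2$ be the $L^2$ norm over the first $J$ intervals. Then $\|v\|_2\le\|\dot x\|_2/(4\kappa)$. With $B=2\kappa\bar FD$, inequality (4) gives
$$\|\dot x\|_2\le\|g\|_2+\|v\|_2\le\sqrt B+(\kappa+1)\|v\|_2\le\sqrt B+\tfrac12\|\dot x\|_2.$$
So $\|\dot x\|_2^2\le4B$ for every $J$.

For almost every $t\in I_j$, we have $-\dot x(t)\in F(x_j)+\mathrm N_\Omega(x(t))$. The map $y\mapsto y-\mathrm{proj}_\Omega(y-F(x_j)/\ell)$ is nonexpansive. Arguing as for (1), we find
$$\mathrm{res}(x_j)\le\|\dot x(t)\|+\ell\|x(t)-x_j\|.$$
Taking $L^2$ norms and summing over $j$,
$$\alpha\sum_j\mathrm{res}(x_j)^2\le(1+\ell\alpha)^2\,4B\le\tfrac{25}4B.$$
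This is the first claim.

For the second, fix $x_0\in\Omega$ and apply the first claim to $F(x)+\mu(x-x_0)$, with $\mu=\varepsilon/(2D)$ and Lipschitz constant $\ell+\mu$. On $\Omega$, the original residual exceeds the regularized one by at most $\mu D=\varepsilon/2$. Since $\kappa=O(\ell D/\varepsilon)$, the regularized residual falls below $\varepsilon/2$ within $O(\ell^3\bar FD^3/\varepsilon^4)$ steps. ∎

## Appendix D: Proof of Theorem 5

We hide the solution at the end of a long tube, following [13, 14, 15], and bound the progress per query as in [24]. The new element is a tube profile that satisfies (7). Its power-law growth was suggested by the Riesz kernels in the theory of $p$-plurisubharmonic functions [23].

Let $m=N/3$. We construct a field $G$ on $\mathbb R^m$ and convert it into a game in Step 6. The scale $R\ge20$ is fixed in Step 3 and depends only on $\delta$.

**Step 1: the radial profile.** Put $\sigma=\delta/4$ and $c_0=\sqrt{1+\delta/2}$. For $\xi\ge0$, define $H$ and $\Theta$ by
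$$H'=\big(\sigma(c^2-1)-p\big)H,\qquad\Theta'=2\sigma cH,\qquad H(0)=\Theta(0)=\eta,\tag{D.1}$$
where $\eta>0$ is small. The functions $c$ and $p$ are continuous and piecewise linear, with parameters $1\le\xi_1<\xi_2-1$:

- $c=c_0$ on $[0,\xi_1]$, $c=-c_0$ on $[\xi_1+1,\xi_2]$, and $c=0$ on $[\xi_2+1,\infty)$;
- $p=0$ on $[0,\xi_2]$, and $p=1-\sigma$ on $[\xi_2+1,\infty)$;
- both are interpolated linearly in between.

On $[0,\xi_2+1]$ we have $H'=\delta^2H/8$, except on two unit intervals, where $H'\ge-H$. Therefore
$$|\Theta(\xi)|\le\eta+\int_0^\xi H\le C_\delta H(\xi),\qquad0\le\xi\le\xi_2+1,$$
where $C_\delta$ depends only on $\delta$.

Choose $\xi_1$ such that $H(\xi_1)\ge200R$, and then $\xi_2$ such that $\Theta(\xi_2)\le-25R$. Then:

- $\Theta\ge H$ on $[0,\xi_1]$;
- $H\ge200e^{-2}R\ge25R$ on $[\xi_1,\xi_2+1]$;
- $\Theta\le-25R$ on $[\xi_2,\infty)$.

Fix a smooth $\psi:\mathbb R\to[0,1]$ that vanishes for $\xi\le0$ and equals $1$ for $\xi\ge1$. With $\xi=-\log r$, set
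$$h(r)=\psi(\xi)H(\xi),\qquad\tau(r)=\psi(\xi)\Theta(\xi),\qquad\chi(r)=h(r)/r,$$
and extend these functions by zero for $r\ge1$. For $r\le r_0:=e^{-\xi_2-1}$, both $\chi$ and $\tau$ are constant. Hence $|\tau|\le C_\delta\chi$ everywhere. At every $r$, at least one of the following holds:
$$0\le h\le\tau,\qquad h\ge25R,\qquad\tau\le-25R.\tag{D.2}$$
The last one holds for $r\le r_0$.

**Step 2: the hidden curve.** Let $Q=\lceil e^{m/10^5}\rceil$ and $y_0=0$. Draw $y_1,\dots,y_Q$ independently and uniformly from $\{0\}\times\{\pm(m-1)^{-1/2}\}^{m-1}$. Call the sequence *admissible* if $|y_j^\top y_k|\le1/100$ for all $j\ne k$. By Hoeffding's inequality, this fails with probability at most $Q^2e^{-(m-1)/20000}=o(1)$. Our family has one game for each admissible sequence.

Let $w$ be the centered cubic B-spline. It is nonnegative and $\mathcal C^2$, has support $[-2,2]$, and satisfies
$$\sum_kw(s-k)=1,\qquad\sum_kk\,w(s-k)=s,\qquad w\ge0.47\ \text{ on }[-\tfrac12,\tfrac12].$$
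For $k\in\mathbb Z$, let $[k]$ be the point of $[0,Q]$ nearest to $k$. With $e_1$ the first coordinate vector, define
$$y(s)=\sum_kw(s-k)\,y_{[k]},\qquad a(s)=20+\sum_kw(s-k)(k-[k]),\qquad\zeta(s)=R\big(a(s)e_1+y(s)\big).$$
Then $\|y\|\le1$, the function $a$ is nondecreasing, and $19\le a\le21$ on $[-1,Q]$. For $s\le-1$, we have $\zeta(s)=R(20+s)e_1$. Also $\|\zeta'\|,\|\zeta''\|=O(R)$, with absolute constants. We claim that
$$\|\zeta(s)-\zeta(s')\|\ge\tfrac R{19}\min\{|s-s'|,1\}.\tag{D.3}$$

To see this, write $y(s)=\sum_{j=0}^Q\pi_j(s)y_j$, where $\pi_j(s)=\sum_{k:[k]=j}w(s-k)$. The probability vector $\pi(s)$ is supported on at most four consecutive indices, and $\sum_jj\pi_j(s)+a(s)=20+s$.

The Gram matrix of any eight of $y_1,\dots,y_Q$ has smallest eigenvalue at least $0.93$. Since the entries of $\pi(s)-\pi(s')$ sum to zero,
$$\|\pi(s)-\pi(s')\|_1\le2\sum_{j\ge1}|\pi_j(s)-\pi_j(s')|\le6\|y(s)-y(s')\|.$$
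If the two supports are disjoint, this gives $\|y(s)-y(s')\|\ge1/3$. Otherwise, both supports lie within distance $3$ of a common index, and
$$|s-s'|\le|a(s)-a(s')|+18\|y(s)-y(s')\|.$$
This proves (D.3).

For large $R$, every $x$ within distance $2$ of the curve has a unique nearest point $\zeta(s(x))$. Indeed, by (D.3), two nearest points have parameters at most $76/R$ apart, and $\|x-\zeta(s)\|^2$ has positive second derivative on the interval between them. By the implicit function theorem, $s(x)$ is $\mathcal C^1$.

Put $z=x-\zeta(s(x))$, $r=\|z\|$ and $\mathsf n=z/r$. Let $\mathsf t$ be the unit tangent at $\zeta(s(x))$. Differentiating $z^\top\zeta'(s(x))=0$ gives
$$\nabla r=\mathsf n,\qquad Dz=I-\mathsf t\mathsf t^\top+O(1/R),\qquad D\mathsf t=O(1/R).$$
Define
$$G(x)=x+\chi(r)\,z+\tau(r)\,\mathsf t$$
in the tube $r\le1$, and $G(x)=x$ elsewhere. This field is $\mathcal C^1$ on $\mathbb R^m$.

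**Step 3: the eigenvalues.** In the tube,
$$DG=I+\chi\,(I-\mathsf t\mathsf t^\top-\mathsf n\mathsf n^\top)+h'\,\mathsf n\mathsf n^\top+\tau'\,\mathsf t\mathsf n^\top+\mathcal E,\qquad\|\mathcal E\|\le C'_\delta\,\chi/R,$$
where $C'_\delta$ depends only on $\delta$. On the curve itself, $h'=\chi$ and $\tau'=0$, so any unit normal can serve as $\mathsf n$.

For $r\le1/e$, equation (D.1) gives $h'=\chi\big(\sigma(1-c^2)+p\big)$ and $\tau'=-2\sigma c\chi$. The symmetric part of $DG-I-\mathcal E$ equals $\chi I$ on the orthogonal complement of $\mathsf t$ and $\mathsf n$. On their span, it equals
$$\chi\sigma\begin{bmatrix}0&-c\\-c&1-c^2\end{bmatrix}+\chi\begin{bmatrix}0&0\\0&p\end{bmatrix}.$$
The first term has eigenvalues $-\chi\sigma c^2$ and $\chi\sigma$, and the second is positive semidefinite. By Weyl's inequalities,
$$\nu_1\ge1-\sigma c_0^2\chi-\|\mathcal E\|,\qquad\nu_2\ge1+\sigma\chi-\|\mathcal E\|,\qquad\nu_3\ge1+\chi-\|\mathcal E\|.$$
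Consequently,
$$\nu_1+(1+\delta)\nu_2\ge2+\tfrac{\delta^2}8\chi-3\|\mathcal E\|,\qquad\nu_1+\delta\nu_3\ge1+\tfrac\delta2\chi-2\|\mathcal E\|.$$
Fix $R$ large enough for Step 2, with $R\ge24C'_\delta/\delta^2$. Then (7) holds for $r\le1/e$.

For $1/e\le r\le1$, we have $\|DG-I\|=O(\eta)$. Fix $\eta$ so that this norm is at most $\delta/3$, which again gives (7). Outside the tube, (7) is immediate.

The numbers $\xi_1$ and $\xi_2$ are chosen after $R$ and $\eta$, so the whole profile depends only on $\delta$. Thus $\|DG\|\le\ell$ for some $\ell\ge1$ that depends only on $\delta$.

**Step 4: location of the approximate solutions.** Let
$$\mathcal B=[10R,30R]\times[-2R,2R]^{m-1},\qquad\varrho(x)=\|x-\mathrm{proj}_{\mathcal B}(x-G(x))\|.$$
We claim that $x\in\mathcal B$ has $\varrho(x)\ge r_0$, unless it lies in the tube with $s(x)>Q$.

*Outside the tube*, $\mathrm{proj}_{\mathcal B}(x-G(x))=10Re_1$. This point lies on the curve, so $\varrho(x)\ge1$.

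*In the tube with $s\le-1$*, we have $x-G(x)=-\tau e_1-\chi z$. Each transversal coordinate of its projection is zero or opposite in sign to that of $z$. Hence $\varrho(x)\ge r$. If $r\le r_0$, the first coordinate of the projection is at least $25R$, while that of $x$ is at most $19R$.

*In the tube with $-1\le s\le Q$*, the point $x$ is at distance at least $1$ from the boundary of $\mathcal B$. It therefore suffices to show that $\|G(x)\|\ge1$. We have $19R-1\le\|x\|\le22R+1$. Since $aa'\ge0$ and $\|y\|\le1$, we also have $x^\top\mathsf t=\zeta^\top\mathsf t\ge-R$. By (D.2), one of the following applies.

- If $0\le h\le\tau\le2R$, then $\|G\|\ge15R-1$.
- If $\tau>2R$, then $G^\top\mathsf t\ge R$.
- If $h\ge25R$ or $\tau\le-25R$, then $\|G\|\ge3R-1$, because $z\perp\mathsf t$.

This proves the claim.

**Step 5: counting queries.** Let $x^\perp$ denote $x$ with its first coordinate set to zero. Say that $x$ *detects* $k$ if $y_k^\top x^\perp>\|x^\perp\|/3$.

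If $\|x-\zeta(s)\|\le1$ and $s\ge1$, then $x$ detects $k=[\mathrm{round}(s)]$. Indeed, $y_k^\top x^\perp\ge0.46R-1$ and $\|x^\perp\|\le R+1$. On the other hand, by Hoeffding's inequality, a point that is independent of $y_k$ detects $k$ with probability at most $e^{-(m-1)/18}$.

Consider an algorithm with at most $Q/3$ queries, counting its output as the last one. Run a simulation in which query $j$ is answered with the field $G^{(j)}$, constructed as above from $y_1,\dots,y_{3j}$ only. If that prefix is not admissible, answer zero.

In the simulation, query $j$ depends only on $y_1,\dots,y_{3j-3}$ and the algorithm's random choices. By a union bound, with probability $1-o(1)$, the full sequence is admissible and no query $j$ detects an index $k>3j-3$.

The curves that define $G$ and $G^{(j)}$ coincide for $s\le3j-1$. On the event just described, query $j$ is at distance more than $1$ from the part $s\ge3j-1$ of either curve. The two fields thus agree near the query. By induction, the simulated run is the true run, and its output is not in the tube with $s>Q$. By Step 4, the output is not a point of $\mathcal B$ with $\varrho<r_0$.

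By averaging, some admissible sequence makes the algorithm fail with probability at least $1/2$. Finally, $Q/3-1\ge\exp(10^{-6}N)$ for large $N$.

**Step 6: the game.** Let $E=I_m\otimes\mathbf 1_3/\sqrt3$, so that $E^\top E=I_m$. On $\mathbb R^N$, define
$$F(x)=E\,G(E^\top x)+\ell\,(I-EE^\top)x,\qquad J_i(x)=\int_0^{x_i}F_i(s,x_{-i})\,ds.\tag{D.4}$$
Give each of the three players attached to coordinate $j$ the $j$th interval of $\mathcal B$, scaled by $1/\sqrt3$.

With respect to the range of $E$ and its orthogonal complement, $DF$ is block diagonal, with blocks $DG$ and $\ell I$. Hence $F$ is $\ell$-Lipschitz and has the same $\nu_1,\nu_2,\nu_3$ as $G$. Also,
$$\partial F_i/\partial x_i\ge-\ell/3+2\ell/3=\ell/3.$$
This proves (a) and (b).

For $x\in\Omega$, the point $y=E^\top x$ belongs to $\mathcal B$, and
$$\mathrm{proj}_\Omega\big(x-F(x)/\ell\big)=E\,\mathrm{proj}_{\mathcal B}\big(y-G(y)/\ell\big).$$
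Since $\|E^\top\|=1$ and $\ell\ge1$,
$$\mathrm{res}(x)\ge\ell\,\|y-\mathrm{proj}_{\mathcal B}(y-G(y)/\ell)\|\ge\varrho(y).$$
Each query to $(F,DF)$ can be answered with one query to $(G,DG)$. Step 5 therefore proves (c) with $\varepsilon=r_0/2$. ∎
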